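\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theo}
\declaretheorem[name=Proposition,numberlike=theo]{prop}
\declaretheorem[name=Definition,numberlike=theo]{defi}
\declaretheorem[name=Question,numberlike=theo]{quest}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde{u}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[A short proof of continuity of limit surfaces]{A short proof of the continuity of limit surfaces of locally uniform random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draw $n$ independent points from a density $\rho$ in the plane and read them as a permutation. Sj\"ostrand showed that, for large $n$, the largest unions of $\lfloor r\sqrt n\rfloor$ decreasing subsequences are described by the maximizers of a variational integral. He later proved that some maximizer is continuous if $\rho$ is bounded and has bounded support. We give a short proof of this second theorem. The continuous maximizer is obtained from an arbitrary one as a single infimum of explicit functions, and the main estimate is the Cauchy--Schwarz inequality.

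The construction works for increasing functions of any number of variables, which answers a question of Sj\"ostrand. We also show that the H\"older exponent $1/2$ that it gives for the maximizer is optimal.
\end{abstract}

\maketitle

\section{Introduction}
A finite set of points in the plane, with distinct abscissas and distinct ordinates, encodes a \emph{permutation}: go through the points from left to right and record the ranks of their heights. Decreasing subsequences of the permutation correspond to \emph{decreasing subsets}, those that descend from left to right. If the points are independent with a common density $\rho$, the permutation is called \emph{locally uniform}.

For uniform permutations of order $n$, the asymptotic size of the largest union of $\lfloor r\sqrt n\rfloor$ decreasing subsequences is given by Greene's theorem \cite{Greene} and the limit shape of Vershik and Kerov \cite{VK} and Logan and Shepp \cite{LS}; the book \cite{Romik} tells this story. For nonuniform densities, Deuschel and Zeitouni \cite{DZ} located a single longest monotone subsequence by a variational problem for curves. Sj\"ostrand \cite{Sj1} located the largest unions by a variational problem for surfaces, whose level curves play the role of the subsequences.

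The admissible surfaces are only required to be monotone, so they may have jumps. In \cite{Sj2}, Sj\"ostrand proved that there is nevertheless a continuous maximizer when $\rho$ is bounded and has bounded support. He removes the jumps by a three-level construction: an infimum over heights of a supremum over slopes of an infimum over a sublevel set. Its properties are established in a sequence of nine lemmas. We know of no other proof.

Here we replace that construction by one infimum, formula~\eqref{eq:envelope} below, whose properties can be checked in half a page. No extremum has to be attained, and the surface need not be extended to a larger domain first.

Several ingredients have earlier sources. From \cite{Sj2} we keep the strategy of lowering the surface so that it is steep wherever it has been changed, the use of increments of order $\sqrt{hk}$ to certify steepness, and the final comparison of integrands. Regularizing a function by an infimum of equicontinuous functions is classical; see McShane \cite{McShane}. The functions in our infimum are essentially the barriers that Calder, Esedo\=glu and Hero \cite[proof of Lemma~2]{CEH} used to obtain a H\"older estimate for a discretization of the equation $u_{x_1}\dotsm u_{x_m}=f$. Our contribution is the observation that the lower envelope of these barriers solves Sj\"ostrand's problem. No result of \cite{Sj2}, \cite{McShane} or \cite{CEH} is used in the proofs.

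\section{Terminology and results}\label{sec:results}
We follow the notation of \cite{Sj1,Sj2}. A real function $u$ on a set $A\subseteq\bbR^2$ is \emph{doubly increasing} if $u(x,y)\le u(a,b)$ for all $(x,y),(a,b)\in A$ with $x\le a$ and $y\le b$. We write $\calU_r(A)$ for the set of such functions with $\sup u-\inf u\le r$. On an open set, a doubly increasing function is differentiable almost everywhere \cite{BH}; its partial derivatives are denoted by $u_x$ and $u_y$. A \emph{bounded probability domain} $(\Omega,\rho)$ consists of a bounded open set $\Omega\subset\bbR^2$ and a bounded probability density $\rho$ on it.

Take a Poisson process of intensity $\gamma$ in the rectangle $0<x+y<\sqrt2$, $0<y-x<\sqrt2\beta$, and let $\Lambda$ be the largest size of a union of $\lfloor t\sqrt\gamma\rfloor$ decreasing subsets of it. By \cite[Theorem~3.2]{Sj1}, $\Lambda/(\beta\gamma)$ converges in $L^1$ to a constant $\Phi(t)$ as $\beta,\gamma\to\infty$.

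\begin{defi}
Put $L(\eta,\theta):=\eta\,\Phi(\sqrt{2\theta/\eta})$ for $\eta>0$ and $\theta\ge0$, and put $L(0,\theta):=0$. For $u\in\calU_r(\Omega)$, let
\[
F_\rho(u):=\int_\Omega L(\rho,u_xu_y)\,dx\,dy.
\]
\end{defi}

The maximizers of $F_\rho$ are the limit surfaces of the title. We take two facts about this problem from the published paper \cite{Sj1}, the same two on which the proof in \cite{Sj2} rests.

\begin{prop}[{\cite[Prop.~11.1, Theorem~10.2 and Sec.~11]{Sj1}}]\label{pr:known}
Let $(\Omega,\rho)$ be a bounded probability domain and let $r\ge0$.
\begin{enumerate}
\item[(a)] $\Phi$ is increasing and equals $1$ on $[\sqrt2,\infty)$. Thus $L(\eta,\theta)\le\eta$, with equality if $\theta\ge\eta$.
\item[(b)] $F_\rho$ attains its maximum on $\calU_r(\Omega)$.
\end{enumerate}
\end{prop}

Part (b) gives no information about regularity. That is supplied by the main theorem of \cite{Sj2}, which we state with a modulus of continuity.

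\begin{restatable}{theo}{maintheorem}\label{th:main}
For every bounded probability domain $(\Omega,\rho)$ and every $r\ge0$, some maximizer of $F_\rho$ over $\calU_r(\Omega)$ is continuous, and in fact $\frac12$-H\"older continuous.
\end{restatable}

The exponent $\frac12$ can also be read off from \cite[Lemma~4.10]{Sj2}. The work lies in the next theorem. Its case $A=\bbR_{\ge0}^2$ contains \cite[Theorem~2.8]{Sj2}, where $u$ is also assumed to vanish on the axes.

\begin{restatable}{theo}{patchtheorem}\label{th:patch}
Let $A\subseteq\bbR_{\ge0}^2$ be nonempty, let $u\colon A\to\bbR_{\ge0}$ be doubly increasing, and let $C>0$. There is a doubly increasing function $\tu\colon\bbR_{\ge0}^2\to\bbR_{\ge0}$, $\frac12$-H\"older continuous on bounded sets, such that $\tu\le u$ on $A$, and $\tu_x\tu_y\ge C$ at every point of $A$ where $\tu<u$ and $\tu$ is differentiable.
\end{restatable}

Section~\ref{sec:why} motivates the construction. Section~\ref{sec:patch} proves Theorem~\ref{th:patch} and its analogue in higher dimensions, and Section~\ref{sec:main} deduces Theorem~\ref{th:main}. We show in Section~\ref{sec:sharp} that the exponent is optimal, and end with an open problem in Section~\ref{sec:open}. A reader who wants only the proof of Theorem~\ref{th:main} needs only Sections~\ref{sec:two} and~\ref{sec:main}.

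\section{Which infimum should we take?}\label{sec:why}
An increasing function of one variable can be made continuous by passing to $\inf_{a\le x}(u(a)+K(x-a))$, which has slope $K$ wherever it lies below $u$; see \cite[Theorem~4.1]{Sj2}. The obvious analogue in two variables is
\[
\inf_{0\le a\le x,\ 0\le b\le y}\bigl(u(a,b)+K(x-a)+K(y-b)\bigr),
\]
but it fails. For $u(x,y)=\sqrt{xy}$ it equals $\min\{\sqrt{xy},Kx,Ky\}$, so the product of the partial derivatives drops from $1/4$ to $0$ near the axes.

We need a penalty that vanishes on the rectangle $[0,a]\times[0,b]$ and has a large product of partial derivatives throughout the rest of the quadrant. Now $2\sqrt{Cxy}$ has product exactly $C$, and the rest of the quadrant is covered by the two translated quadrants with corners $(a,0)$ and $(0,b)$. So we put one copy of $2\sqrt{Cxy}$ in each of these and add them.

\section{Removing the jumps of an increasing function}\label{sec:patch}

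\subsection{Two variables}\label{sec:two}
We write $t_+:=\max\{t,0\}$.

\patchtheorem*
\begin{proof}
Let $g(x,y):=2\sqrt{Cx_+y_+}$, and define on $\bbR_{\ge0}^2$
\begin{equation}\label{eq:envelope}
\begin{gathered}
w_{a,b}(x,y):=u(a,b)+g(x-a,y)+g(x,y-b),\\
\tu:=\inf_{(a,b)\in A}w_{a,b}.
\end{gathered}
\end{equation}
Each $w_{a,b}$ is nonnegative and doubly increasing. Since $\abs{\sqrt s-\sqrt t}\le\sqrt{\abs{s-t}}$, changing one variable by $\delta$ within a square $[0,M]^2$ changes $w_{a,b}$ by at most $4\sqrt{CM\delta}$. These three properties pass to the infimum $\tu$. Also, $\tu(a,b)\le w_{a,b}(a,b)=u(a,b)$ for $(a,b)\in A$.

We claim that, for $(x,y)\in A$ and $h,k\ge0$,
\begin{equation}\label{eq:growth}
\tu(x+h,y+k)\ge\min\{u(x,y),\ \tu(x,y)+g(h,k)\}.
\end{equation}
It suffices to bound each $w_{a,b}(x+h,y+k)$ from below by the right-hand side. If $x\le a$ and $y\le b$, then
\[
w_{a,b}(x+h,y+k)\ge u(a,b)\ge u(x,y).
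\]
Otherwise we may assume by symmetry that $x>a$. The Cauchy--Schwarz inequality gives
\[
\sqrt{(x-a+h)(y+k)}\ge\sqrt{(x-a)y}+\sqrt{hk},
\]
so the term $g(x-a,y)$ grows by at least $g(h,k)$ when $(h,k)$ is added to $(x,y)$. The other terms of $w_{a,b}$ do not decrease, and hence
\[
w_{a,b}(x+h,y+k)\ge w_{a,b}(x,y)+g(h,k)\ge\tu(x,y)+g(h,k).
\]
This proves \eqref{eq:growth}.

Finally, suppose that $\tu(x,y)<u(x,y)$ and that $\tu$ is differentiable at $(x,y)$. Fix $s>0$ and take $(h,k)=(\eps s^2,\eps)$. For small $\eps>0$ the minimum in \eqref{eq:growth} is its second entry, so letting $\eps\to0$ gives
\[
s^2\,\tu_x+\tu_y\ge2s\sqrt C
\]
at $(x,y)$. Large $s$ shows that $\tu_x>0$, and then $s=\sqrt C/\tu_x$ yields $\tu_x\tu_y\ge C$.
\end{proof}

\subsection{Any number of variables}
The same proof gives a positive answer to \cite[Question~7.1]{Sj2}.

\begin{theo}
Let $u\colon\bbR_{\ge0}^m\to\bbR_{\ge0}$ be increasing in each variable, and let $C>0$. There is a function $\tu$ with $0\le\tu\le u$, increasing in each variable and $\frac1m$-H\"older continuous on bounded sets, such that $\tu_{x_1}\dotsm\tu_{x_m}\ge C$ wherever $\tu<u$ and $\tu$ is differentiable.
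\end{theo}
\begin{proof}
With $e_1,\dotsc,e_m$ the standard basis, put
\[
g(x):=m\Bigl(C\prod_{i=1}^m(x_i)_+\Bigr)^{1/m},\qquad
w_a(x):=u(a)+\sum_{i=1}^m g(x-a_ie_i),
\]
and let $\tu$ be the infimum of $w_a$ over $a\in\bbR_{\ge0}^m$. The bounds $0\le\tu\le u$, monotonicity and H\"older continuity follow as before, now from $\abs{s^{1/m}-t^{1/m}}\le\abs{s-t}^{1/m}$.

Let $x,h\in\bbR_{\ge0}^m$. If $x\le a$ coordinatewise, then $w_a(x+h)\ge u(x)$. If not, some $x-a_ie_i$ lies in $\bbR_{\ge0}^m$. There $g$ is concave and homogeneous of degree one, hence superadditive, so $w_a(x+h)\ge w_a(x)+g(h)$. Therefore
\[
\tu(x+h)\ge\min\{u(x),\ \tu(x)+g(h)\}.
\]
If $\tu(x)<u(x)$ and $\tu$ has gradient $\alpha\in\bbR_{\ge0}^m$ at $x$, it follows that $\alpha\cdot h\ge g(h)$ for all $h\in\bbR_{\ge0}^m$. The choice $h_i=1/(\alpha_i+\eps)$ gives $m\ge g(h)$, that is, $\prod_i(\alpha_i+\eps)\ge C$. Let $\eps\to0$.
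\end{proof}

\section{\texorpdfstring{$F_\rho$ has a H\"older continuous maximizer}{The functional has a H\"older continuous maximizer}}\label{sec:main}

\maintheorem*
\begin{proof}
Let $u$ be a maximizer, which exists by Proposition~\ref{pr:known}(b). After translating $\Omega$ and adding a constant to $u$, we may assume that $\Omega\subset\bbR_{\ge0}^2$ and $0\le u\le r$. Apply Theorem~\ref{th:patch} with $A=\Omega$ and $C=\sup\rho$, and restrict $\tu$ to $\Omega$. Then $\tu$ is $\frac12$-H\"older continuous, and it belongs to $\calU_r(\Omega)$ since $0\le\tu\le u\le r$.

Consider a point of $\Omega$ where $u$ and $\tu$ are both differentiable; almost every point is of this kind. If $\tu=u$ there, the point is a minimum of $u-\tu$, so the two gradients agree. If $\tu<u$ there, then $\tu_x\tu_y\ge C\ge\rho$, so $L(\rho,\tu_x\tu_y)=\rho\ge L(\rho,u_xu_y)$ by Proposition~\ref{pr:known}(a). In neither case has the integrand decreased. Thus $F_\rho(\tu)\ge F_\rho(u)$, and $\tu$ is a maximizer.
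\end{proof}

\section{Can the exponent be improved?}\label{sec:sharp}
An example in \cite[Sec.~6]{Sj2} has no differentiable maximizer, but it does have a Lipschitz one. We show that in general no exponent above $\frac12$ is available. In this section only, we use two more facts from \cite[Secs.~4 and~11]{Sj1}: the function $\Phi$ is concave, and $F_{\max}(r):=\max_{\calU_r(\Omega)}F_\rho$ is continuous for $r\ge0$.

\begin{prop}
There are a bounded probability domain $(\Omega,\rho)$ and an $r>0$ such that no maximizer of $F_\rho$ over $\calU_r(\Omega)$ is H\"older continuous with an exponent larger than $\frac12$.
\end{prop}
\begin{proof}
For $n\ge1$, let $R_n$ be the open rectangle with width $p_n:=2^{-n}$, height $q_n:=n^{-2}$ and south-west corner $(x_n,y_n):=\sum_{j<n}(p_j,q_j)$. The north-east corner of $R_n$ is then the south-west corner of $R_{n+1}$. Let $\Omega:=(-1,2)^2$, and let $\rho$ be equal to $\eta:=1/\sum_n p_nq_n$ on $\bigcup_nR_n$ and to zero elsewhere.

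Put $c:=\inf\{\theta>0:L(\eta,\theta)=\eta\}$. If $c$ were zero, the functions $\eps(x+y)$ would show that $F_{\max}=1$ on $(0,\infty)$, which is impossible since $F_{\max}(0)=0$. So $c>0$. Being concave, $\Phi$ is continuous on $(0,\infty)$, and hence $L(\eta,\theta)=\eta$ exactly when $\theta\ge c$.

Let $d_n:=2\sqrt{cp_nq_n}$ and $r:=\sum_nd_n$. The function
\[
v(x,y):=\sum_n2\sqrt{c\,\min\{(x-x_n)_+,p_n\}\min\{(y-y_n)_+,q_n\}}
\]
lies in $\calU_r(\Omega)$ and has $v_xv_y=c$ on each $R_n$, so $F_\rho(v)=1$. Consequently every maximizer $u$ has $u_xu_y\ge c$ almost everywhere on each $R_n$.

Across any $p\times q$ subrectangle of $R_n$, from its south-west to its north-east corner, $u$ must increase by at least $2\sqrt{cpq}$. Indeed, $pu_x+qu_y\ge2\sqrt{cpq}$ holds almost everywhere on almost every chord parallel to the diagonal. We integrate along such chords, use that an increasing function grows at least by the integral of its derivative, and let the chords approach the diagonal.

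In particular, $u$ increases by at least $d_n$ across $R_n$, and equality holds for every $n$ because $\sum_nd_n=r$. Across each of the lower and upper halves of $R_n$, it increases by at least $d_n/\sqrt2$. Adding these two increments and subtracting the increment across $R_n$, we get
\[
u(x_n+p_n,\,y_n+q_n/2)-u(x_n,\,y_n+q_n/2)\ge(\sqrt2-1)\,d_n.
\]
For $\lambda>\frac12$, the ratio $d_n/p_n^\lambda=2\sqrt c\,2^{n(\lambda-1/2)}/n$ is unbounded, so $u$ is not $\lambda$-H\"older continuous.
\end{proof}

\section{Open problems}\label{sec:open}
The density in Section~\ref{sec:sharp} is discontinuous and vanishes on much of $\Omega$. Sj\"ostrand's question \cite[Sec.~7]{Sj2} of whether a regular density admits a differentiable maximizer is therefore not settled here. A first step would be to decide the following.

\begin{quest}
If $\Omega$ is a square and $\rho$ is smooth and positive on its closure, does $F_\rho$ have a locally Lipschitz maximizer over $\calU_r(\Omega)$ for every $r$?
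\end{quest}

\end{document}
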